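\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\pf}{\noindent {\bf Proof of the Lemma.}\ \ }
\newcommand{\done}{\hfill $\blacksquare$ \bigskip}
\newcommand{\step}[1]{\bigskip \noindent {\bf #1}\ \ }

\begin{document}

\begin{center}
{\bf SHORT SUMS OF RECIPROCAL POWERS MODULO A PRIME}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip30pt

\centerline{\bf Abstract}

\noindent We show that if $0<\epsilon\leq 1$, $k\geq 1$, and $p$ is a large
prime, then every residue class modulo $p$ is a sum of
$O(k^7\epsilon^{-1}\log(2/\epsilon))$ terms $1/x^k$ with
$1\leq x\leq p^\epsilon$. At least $1/\epsilon$ terms are necessary. We also
show that, for fixed $k$ and $0<\delta<1$, the number of terms needed to
represent $p^{1-\delta}$ classes has exact order $1/\epsilon$.

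\baselineskip=15pt
\vskip30pt

\section*{I. Introduction}

Erd\H os and Graham \cite{erdos} asked whether a bounded number of inverses of
integers up to $p^\epsilon$ suffices to represent every residue class modulo a
prime $p$. Shparlinski \cite{shparlinski} showed, by a method of Karatsuba,
that $O(\epsilon^{-3})$ inverses suffice for large $p$. Glibichuk
\cite{glibichuk} lowered this to $8(\lfloor 1/\epsilon+1/2\rfloor+1)^2$, which
is the best published bound we know of. Croot \cite{croot} used the sum-product
theorem of Bourgain, Katz, and Tao to show that a bounded number of terms also
suffices when $1/x$ is replaced by $1/x^k$.

Since $N$ terms give at most $p^{\epsilon N}$ sums, one needs
$N\geq 1/\epsilon$, and the problem is how close one can come to this. The
earlier arguments multiply long sums together, which multiplies their lengths.
We avoid such products and work with entropy. Write $H$ for Shannon entropy,
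$N_A$ for a uniform random element of a finite set $A$, and
$$
d(X;Y)\ =\ H(X'-Y')-\tfrac12H(X)-\tfrac12H(Y),
$$
where $X',Y'$ are independent copies of $X,Y$. We will need the following cases
of Propositions 1.2 and 1.4 of \cite{gmt}.

\begin{theorem}[Green, Manners, Tao] \label{tool}
Let $X,X_1,X_2,Y_1,Y_2$ be independent, finitely supported random variables in
an abelian group.

{\rm (a)} There is a finite set $A$ with $d(N_A;X)\leq 6d(X;X)+\log 2$ and
$|A-A|\leq 4e^{12d(X;X)}|A|$.

{\rm (b)} If $\bar d$ is the mean over $s,t$ of the distance between
$(X_1|X_1+X_2=s)$ and $(Y_1|Y_1+Y_2=t)$, then
$$
d(X_1+X_2;Y_1+Y_2)+\bar d\ \leq\ d(X_1;Y_1)+d(X_2;Y_2).
$$
\end{theorem}

Our results are as follows. In both, $C_*$ is an absolute constant.

\begin{theorem} \label{main}
Let $0<\epsilon\leq 1$, and let $k\geq 1$ and
$N\geq C_*k^7\epsilon^{-1}\log(2/\epsilon)$ be integers. If $p$ is a prime that
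is large in terms of $\epsilon$ and $k$, then for every integer $a$ the
congruence
\begin{equation} \label{congruence}
a\ \equiv\ \frac1{x_1^k}+\cdots+\frac1{x_N^k}\pmod p
\end{equation}
has a solution in integers $1\leq x_i\leq p^\epsilon$.
\end{theorem}

\begin{theorem} \label{many}
Let $0<\epsilon\leq 1$ and $0<\delta<1$, and let $k\geq1$ and
$N\geq C_*k^7\epsilon^{-1}\log(2/\delta)$ be integers. If $p$ is large in terms
of $\epsilon,\delta,k$, then {\rm(\ref{congruence})} has such a solution for at
least $p^{1-\delta}$ classes $a$.
\end{theorem}

\noindent {\bf Comments.}\ \ For fixed $k$ and $\delta$, Theorem \ref{many} has
the optimal order, since $N\geq(1-\delta)/\epsilon$ is necessary. For fixed $k$,
Theorem \ref{main} is within a factor $O(\log(2/\epsilon))$ of optimal. We
expect that $O_k(1/\epsilon)$ terms represent every class, but we have not
proved this. Some lower bound on $p$ is needed, because only $x=1$ is available
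when $p<2^{1/\epsilon}$. Our proof uses compactness and does not give an
explicit one.
\bigskip

The plan is as follows. In the limit $p\to\infty$, sets with doubling $p^{o(1)}$
behave like vector spaces over $\Q$. For these we can adapt an argument of
Flanders \cite{flanders} on matrices of bounded rank. It lets us
``differentiate'' with respect to a denominator, and so produces the numerators
that unit fractions lack. We deduce that a block of $O_k(1/\epsilon)$ terms fills
a fixed proportion of the quotient by any such space (Lemma \ref{block}). An
entropy argument, in the manner of Gowers, Green, Manners, and Tao \cite{ggmt},
then shows that the entropy missing from a sum of blocks decays exponentially
with the number of blocks. This last step is the source of the logarithm.

\vskip30pt

\section*{II. Proof of Theorems \ref{main} and \ref{many}}

All implied constants in this section are absolute. By Vinogradov's bound in
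Waring's problem (see \cite{vaughan}), there are $g\ll k\log 2k$ and $n_0=n_0(k)$
such that every integer $\geq n_0$ is a sum of at most $g$ positive $k$th powers.
Put
$$
\sigma=\frac{\epsilon}{14k^2+3g+1},\qquad P=\lfloor p^\sigma\rfloor,\qquad
L=P^{2k+1},\qquad W=((k+1)L)^{k+1}.
$$

\step{Passing to the limit.}
Suppose that one of the theorems fails for infinitely many primes. Fix a
non-principal ultrafilter on these primes, and take all limits along it. Let $F$
be the ultraproduct of the fields ${\mathbb Z}/p{\mathbb Z}$; it contains $\Q$.
An {\it internal} set, function or random variable is a sequence of such objects
indexed by $p$. Our random variables are all internal, with $p^{O(1)}$ values.
We will often use {\it saturation}, that is, the diagonal argument: countably
many internal conditions can be met at once if any finite number of them can.

For an internal set $A$ put $\dim A=\lim \log|A|/\log p$. This is the coarse
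dimension of Hrushovski \cite{hrushovski}. A {\it space} is a $\Q$-subspace of
some $F^n$ that is a countable union of internal sets. Its dimension is the
supremum of their dimensions. By saturation, any internal subset is covered by
finitely many of them. If $V$ is a space and $\phi$ is $F$-linear, then
\begin{equation} \label{rank}
\dim V\ =\ \dim\phi(V)+\dim(V\cap\ker\phi).
\end{equation}
Indeed, for internal $A\subseteq V$ and $A'\subseteq V\cap\ker\phi$ we have
$|A|\leq|\phi(A)|\,|(A-A)\cap\ker\phi|$ and $|A+A'|\geq|\phi(A)|\,|A'|$.
It follows that $\dim(V+V')+\dim(V\cap V')=\dim V+\dim V'$, and hence, for spaces
$G,V_1,\ldots,V_r$,
\begin{equation} \label{subadd}
\dim\Big(G+\sum_i V_i\Big)-\dim G\ \leq\ \sum_i\big(\dim(G+V_i)-\dim G\big).
\end{equation}

Call an internal set $A\subseteq F$ {\it flat} if $0\in A$ and
$\dim(A-A)=\dim A$. By the Pl\"unnecke--Ruzsa inequalities \cite{taovu}, its
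$\Q$-span $\langle A\rangle$ is then a space of dimension $\dim A$. By
saturation, every space in $F$ is contained in a flat set of the same dimension.

From now on $H$ and $d$ denote the limits of entropy and distance divided by
$\log p$. These are unaffected by changing a law by $o(1)$ in total variation,
and $H$ is unaffected by conditioning on a variable with $p^{o(1)}$ values.
Means are computed at each $p$ before the limit is taken, so Markov's inequality
is available. We use the following standard facts (see \cite{ggmt,tao}). The
distance $d$ obeys the triangle inequality, $|H(X)-H(Y)|\leq 2d(X;Y)$, and for
independent $X,Y,Z$,
\begin{eqnarray}
H(X+Y+Z)-H(X+Y)&\leq&H(Y+Z)-H(Y), \label{kv}\\
H(Z+Y)-H(Y)&\leq&H(Z+X)-H(X)+2d(X;Y). \label{transfer}
\end{eqnarray}
The second of these follows from the triangle inequality. Also, since
conditioning does not increase entropy, for any $S$ we have
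\begin{equation} \label{fibre}
{\mathbb E}_s\, d\big((X|S=s);Y\big)\ \leq\ d(X;Y)+\tfrac12\big(H(X)-H(X|S)\big).
\end{equation}

\begin{lemma} \label{cover}
Let $A$ be flat, let $B$ be independent of $N_A$, and suppose that
$H(B+N_A)-H(N_A)\leq\theta$, where $\theta>0$. Then there is an internal set $E$
with $\dim E\ll\theta$ such that $B\in E+A-A$ with probability at least $0.99$.
\end{lemma}

\pf Every value of $B+N_A$ has probability at most $1/|A|$. Let $\Sigma$ be the
set of values having probability at least $p^{-400\theta}/|A|$. By Markov's
inequality, $B+N_A\notin\Sigma$ with probability at most $1/400+o(1)$. So with
probability at least $0.99$, $B$ takes a value $b$ with
$|(b+A)\cap\Sigma|\geq|A|/2$. Let $E$ be a maximal set of such $b$ whose
translates $b+A$ are disjoint. Then $|E|\leq 2p^{400\theta}$, and every such $b$
lies in $E+A-A$. \done

\step{Finding flat sets.}
For a random variable $X$ in $F$, put
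$$
\kappa(X)\ =\ \sup_{a\in\Q^\times}d(X;aX).
$$
Call an internal probability measure $\nu$ on $F^\times$ {\it invariant} if
dilation by any fixed $a\in\Q^\times$ changes it by $o(1)$ in total variation.
Let $d_\nu(X;Y)$ be the $\nu$-mean of $d(X;bY)$ over $b$. For invariant $\nu$
this is unchanged by dilating $X$ or $Y$ by elements of $\Q^\times$, so the
triangle inequality gives
\begin{equation} \label{dnu}
d(X;X')\leq d_\nu(X;Y)+d_\nu(X';Y),\qquad \kappa(X),\kappa(Y)\leq 2d_\nu(X;Y).
\end{equation}
If a bounded internal function has limit at most $\theta$ at every
$a\in\Q^\times$, then it has mean at most $\theta$ for some invariant $\nu$. To
see this, apply saturation to the uniform measures on F\o lner sets of
$\Q^\times$.

The next lemma is a form of Tao's entropic Balog--Szemer\'edi--Gowers lemma
\cite{tao}.

\begin{lemma} \label{bsg}
Suppose that $H(U|S)\leq\Gamma$, that $H(V+aU|S)\leq\Gamma$ for all $a\in\Q$,
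and that $H(U,V|S)\geq2\Gamma-\theta$. Put $U_{s,v}=(U|S=s,V=v)$ and
$V_{s,u}=(V|S=s,U=u)$. Then $\kappa(U_{s,v})$ and $\kappa(V_{s,u})$ are bounded by
an internal function of $(s,u,v)$ whose mean under the law of $(S,U,V)$ is at
most $8\theta$.
\end{lemma}

\pf Given $(S,U,V)=(s,u,v)$, draw $U'$ and $V'$ independently with the laws of
$U_{s,v}$ and $V_{s,u}$. We have $H(U|S,V),H(V|S,U)\geq\Gamma-\theta$, and so
$H(U,V,U',V'|S)\geq4\Gamma-3\theta$. Let $a\in\Q^\times$. Each of
$$
(V'+aU,\ V+aU,\ V+aU')\qquad{\rm and}\qquad(U',V')
$$
determines $V'+aU'$, and together they determine $U,V,U',V'$. By submodularity,
$$
H(V'+aU'|S)\ \leq\ 3\Gamma+2\Gamma-(4\Gamma-3\theta)\ =\ \Gamma+3\theta.
$$
Hence $d(U_{s,v};bV_{s,u})$ has mean at most $4\theta$ for each $b\in\Q^\times$.
The same is then true of $d_\nu(U_{s,v};V_{s,u})$ for some invariant $\nu$, and we
apply (\ref{dnu}). \done

The proof of the following lemma uses the distance-decrement scheme of
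\cite{ggmt}.

\begin{lemma} \label{flat}
For every $X$ there is a flat set $A$ with $d(X;N_A)\ll\kappa(X)$.
\end{lemma}

\pf Let $\lambda(X)$ be the infimum of $d_\nu(X;Y)$ over all $Y$ and all invariant
$\nu$. It is attained, by saturation, and
$\kappa(X)/2\leq\lambda(X)\leq\kappa(X)$. Put $R=2^{14}$ and $c=1/(2R)$. We claim
that if $\lambda=\lambda(X)>0$, then there is $X'$ with
\begin{equation} \label{decrement}
\lambda(X')\leq(1-c)\lambda\qquad{\rm and}\qquad d(X';X)\leq 9R^2\lambda.
\end{equation}
Iterating this and using saturation, we get $X^*$ with $d(X^*;X^*)=0$ and
$d(X^*;X)\ll\kappa(X)$. The lemma then follows from Theorem \ref{tool}(a), after
translating $A$.

Suppose that the claim is false, and write $\lambda=d_\nu(X;Y)$. Let ${\bf X}$ be
a vector of $R$ independent copies of $X$. By (\ref{kv}), every non-zero
$\alpha\in\Q^R$ satisfies
\begin{equation} \label{crude}
0\leq H(\alpha\cdot{\bf X})-H(X)\leq2R\lambda,\qquad
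d(\alpha\cdot{\bf X};X)\leq2R\lambda.
\end{equation}
Let $\lambda_j$ be the supremum of $d_\nu(\Phi;\Psi)$, where $\Phi$ and $\Psi$ are
sums of $2^j$ independent non-zero rational dilates of $X$ and of $Y$,
respectively. Thus $\lambda_0=\lambda$. Let $j<14$, and let $\Phi_1,\Phi_2$ be
independent sums of the first kind. By (\ref{fibre}) and (\ref{crude}), the fibres
$(\Phi_1|\Phi_1+\Phi_2=s)$ have mean distance at most $4R\lambda$ from $X$. All
but a proportion $c$ of them are therefore within $9R^2\lambda$ of $X$, and these
must violate the first inequality of (\ref{decrement}). Averaging Theorem
\ref{tool}(b) over $\nu$ gives
$$
\lambda_{j+1}\ \leq\ 2\lambda_j-(1-c)^2\lambda,
$$
whence $\lambda_j\leq(1+2^{j+1}c)\lambda\leq2\lambda$. By (\ref{dnu}),
$d(\Phi_1;-\Phi_2)\leq4\lambda$. Induction on $j$ now gives
$H(\alpha\cdot{\bf X})\leq H(X)+56\lambda$ when no entry of $\alpha$ vanishes, and
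hence for all $\alpha\in\Q^R$.

Choose linearly independent rational forms $U_1,\ldots,U_R$ in ${\bf X}$
successively, so that, with $S_i=(U_1,\ldots,U_{i-1})$,
$$
H(U_i|S_i)\ \geq\ \Gamma_i-\lambda/R,\qquad{\rm where}\qquad
\Gamma_i=\sup_{\alpha\in\Q^R} H(\alpha\cdot{\bf X}|S_i).
$$
The $\Gamma_i$ are non-increasing, are at most $H(X)+56\lambda$, and have sum at
least $RH(X)$. So $\Gamma_{R/2+1}\geq H(X)-56\lambda$, and
$\Gamma_i-\Gamma_{i+1}\leq224\lambda/R$ for some $i\leq R/2$. Lemma \ref{bsg}
applies to $(S,U,V)=(S_i,U_i,U_{i+1})$ with $\Gamma=\Gamma_i$ and
$\theta=226\lambda/R$. By (\ref{fibre}) and (\ref{crude}), the fibres $U_{s,v}$
have mean distance at most $3R\lambda$ from $X$. So one of them, $X'$, has
$d(X';X)\leq9R\lambda$ and $\kappa(X')\leq24\theta<\lambda/2$. It satisfies
(\ref{decrement}), a contradiction. \done

\step{Random coefficients.}
We will apply Lemma \ref{bsg} to linear forms with random coefficients. Given a
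finite number of levels, let $n_1\to\infty$, put $n_{j+1}=(n_j!)^6$, and set
$$
{\cal Q}_j\ =\ \{i/n_j!\ :\ 1\leq i\leq (n_j!)^2\}.
$$
We let $n_1$ grow so slowly that every $n_j!$ is $p^{o(1)}$. The uniform law on
${\cal Q}_j$ changes by $o(1)$ under translation by a rational whose numerator and
denominator are at most $n_j$ in size. This covers translation by $a$, by
$a\alpha$, and by $\pm\alpha\alpha'/\alpha''$, where $a\in\Q$ is fixed and
$\alpha,\alpha',\alpha''$ come from lower levels.

Call a list $U_1,\ldots,U_n$ of random variables in $F$ {\it $\tau$-regular} if
any $C$ of them have joint entropy within $\tau$ of $e(C)=H(U_1,\ldots,U_C)$, for
every $C$. By Ramsey's theorem, any list that is long enough in terms of $n$ and
$\tau$ has a $\tau$-regular sublist of length $n$. The same indices can be made to
work for any fixed number of lists. Suppose that $U,V$ are two members of a
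$\tau$-regular list, that $S$ consists of $C-1$ others, and that
$H(V+aU|S)\leq H(V|S)$ for all $a\in\Q$. Then Lemma \ref{bsg} applies with
$\Gamma=e(C)-e(C-1)+2\tau$ and
\begin{equation} \label{theta}
\theta\ =\ 2e(C)-e(C-1)-e(C+1)+6\tau.
\end{equation}

It is essential that the constants in the next lemma do not depend on $M$.

\begin{lemma} \label{forms}
Let $G\subseteq F$ be a space, and let $Z:\Omega\to F^M$ be an internal map on a
non-empty set of finite dimension. Let $E$ be internal with $\dim E\leq\Gamma$,
where $\Gamma>0$. Suppose that $\gamma\cdot Z(\omega)\in E+G$ for all
$\gamma\in\Q^M$ and $\omega\in\Omega$. Then there are a space $G'\supseteq G$ and
an internal set $\Omega'\subseteq\Omega$ such that
$$
\dim G'\leq\dim G+O(\Gamma),\qquad \dim\Omega'\geq\dim\Omega-O(\Gamma),
$$
and $Z(\Omega')\subseteq (G')^M$.
\end{lemma}

\pf We first find $G_1\supseteq G$ and $\Omega_1\subseteq\Omega$ that obey the
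displayed bounds and satisfy the hypothesis with $\Gamma/2$ in place of $\Gamma$.

Let $1/\eta$ be a large absolute integer, and let $A\supseteq G$ be flat with
$\dim A=\dim G$. Consider a long list of variables
$$
U_j\ =\ \alpha_j\cdot Z(\omega)+N_j,
$$
where $\omega$, $\alpha_j$, $N_j$ are independent and uniform on $\Omega$,
${\cal Q}_j^M$, $A$. The inclusion $\gamma\cdot Z(\Omega)\subseteq E+A$ holds for
every fixed $\gamma$, so it holds for all values of the $\alpha_j$ if $n_1$ grows
slowly enough. Pass to an $(\eta\Gamma/6)$-regular sublist of length $1/\eta+1$,
and relabel. All the increments $e(C)-e(C-1)$ lie between $\dim G$ and
$\dim G+\Gamma$. So for some $C\leq1/\eta$ the number (\ref{theta}) is at most
$2\eta\Gamma$.

Put $S=(U_1,\ldots,U_{C-1})$, $U=U_C$ and $V=U_{C+1}$. For $a\in\Q$, translating
$\alpha_{C+1}$ and then using (\ref{kv}) and flatness gives
$$
H(V+aU|S)\ =\ H(V+aN_C|S)\ \leq\ H(V|S).
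$$
The mutual information of $\omega$ and $(S,U)$ is at most
$e(C)-C\dim G\leq\Gamma/\eta$. By Lemma \ref{bsg} we can therefore choose $s,u$ so
that $Y=V_{s,u}$ and $\omega^*=(\omega|S=s,U=u)$ satisfy
$$
\kappa(Y)\ll\eta\Gamma,\qquad H(\omega^*)\geq\dim\Omega-3\Gamma/\eta.
$$
Here $Y=B+N_A$, where $B=\alpha\cdot Z(\omega^*)$, $\alpha=\alpha_{C+1}$, and
$\alpha,\omega^*,N_A$ are independent. Lemma \ref{flat} gives a flat $A'$ with
$d(Y;N_{A'})\ll\eta\Gamma$. Thus both $H(B-N_{A'})$ and $H(N_A-N_{A'})$ are at
most
$$
H(Y-N_{A'})\ \leq\ \dim A'+O(\eta\Gamma)\ \leq\ \dim G+O(\Gamma).
$$
The most likely value of $N_A-N_{A'}$ shows that
$\langle A\rangle\cap\langle A'\rangle$ has dimension at least
$\dim A+\dim A'-H(N_A-N_{A'})$. So $G_1=\langle A\rangle+\langle A'\rangle$ has
dimension at most $\dim G+O(\Gamma)$.

By Lemma \ref{cover}, $B\in E'+A'-A'$ with probability at least $0.99$, where
$\dim E'\ll\eta\Gamma$. Let $\Omega_1$ be the set of $\omega$ for which
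$\alpha\cdot Z(\omega)\in E'+A'-A'$ for at least two thirds of the $\alpha$. It
contains $\omega^*$ with probability at least $0.97$, so
$\dim\Omega_1\geq\dim\Omega-4\Gamma/\eta$. Given $\omega\in\Omega_1$ and
$\gamma\in\Q^M$, these two thirds contain a pair $\alpha,\alpha+\gamma$. Hence
$\gamma\cdot Z(\omega)\in E'-E'+G_1$. Finally, $\dim(E'-E')\leq\Gamma/2$ if $\eta$
is small enough.

Iterating, we get increasing spaces $G_j$ and decreasing sets $\Omega_j$ that
satisfy the hypothesis with $2^{-j}\Gamma$. The total change in their dimensions
is $O(\Gamma)$. By saturation, $\bigcap\Omega_j$ contains an internal $\Omega'$ of
dimension at least $\dim\Omega-O(\Gamma)$. Let $G'$ be spanned by all the $G_j$ and
the coordinates of the points of $Z(\Omega')$. For each internal subset of $G'$
there is an $r$ such that, for all large $j$, the subset lies in the sum of $G_j$
and a set of dimension at most $r2^{-j}\Gamma$. So $\dim G'=\sup_j\dim G_j$. \done

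\step{Spaces containing many reciprocals.}
The next lemma is the only exponential sum estimate we need. As usual,
$e_p(t)=\exp(2\pi it/p)$.

\begin{lemma} \label{expsum}
Let ${\cal Y}$ be a non-empty set of primes $\leq P$, and put
$f(\xi)=|{\cal Y}|^{-1}\sum_{y\in{\cal Y}}e_p(\xi y^{-k})$. Then for
$\xi\not\equiv0\pmod p$,
$$
\frac1L\sum_{h=1}^L|f(h\xi)|^2\ \ll\ \frac{\log p}{|{\cal Y}|}.
$$
\end{lemma}

\pf Expand the square. For $y,y'\in{\cal Y}$, let $r$ be the residue of
$\xi(y^{-k}-y'^{-k})$ of least absolute value. If $|r|>p/(2P^{2k})$, then the mean
of $e_p(hr)$ over $h\leq L$ is $O(1/P)$. Fix $y'$, and suppose that this inequality
fails for two distinct primes $y_1,y_2\neq y'$, with residues $r_1,r_2$. Then
$$
r_1y_1^k(y'^k-y_2^k)\ \equiv\ r_2y_2^k(y'^k-y_1^k)\pmod p.
$$
Both sides are less than $p/2$ in size, so they are equal, and $y_2$ divides $r_1$.
As $0<|r_1|<p$, there are $O(\log p)$ exceptional $y$ for each $y'$. \done

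Here is our version of the argument of Flanders \cite{flanders}.

\begin{lemma} \label{derivative}
Let $K,G\subseteq F$ be spaces, let $z\in F^\times$ and $h\in F$, and put
$G_0=\{b\in G:z^kb\in K\}$. For any $J>k+1$ distinct integers $t_1,\ldots,t_J$,
$$
\dim(K+z^kG+z^{k-1}hG_0)\ \leq\ \max_i\,\dim\big(K+(z+t_ih)^kG\big)+\frac{k+1}J.
$$
\end{lemma}

\pf Let $V\subseteq F^J$ be the space of polynomials $a(t)+(z+th)^kb(t)$, where
$a(t)$ and $b(t)$ have degree less than $J-k$ and have coefficients in $K$ and $G$,
respectively. Evaluation at the $t_i$ is injective, so $\dim V$ is at most $J$
times the maximum above.

Now let $1\leq j<J-k$, and consider the members of $V$ divisible by $t^j$. Their
coefficients of $t^j$ include $K+z^kG$. They also include $kz^{k-1}hb$ for
$b\in G_0$, as we see from $((z+th)^k-z^k)bt^{j-1}$. By (\ref{rank}),
$$
\dim V\ \geq\ (J-k-1)\dim(K+z^kG+z^{k-1}hG_0).
$$
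The lemma follows, since $\dim F=1$. \done

Let ${\cal P}$ be the set of triples $\pi=(x,h,y)$ of integers with
$1\leq x,h\leq L$ and $y\leq P$ prime. Put $\Pi=\prod_{l=0}^k(x+lh)\leq W$, and
$$
\zeta(\pi)\ =\ \frac1{(\Pi y)^k}\,\big(1,\ x^k,\ (x+h)^k,\ \ldots,\ (x+kh)^k\big)
\ \in\ F^{k+2}.
$$
Each coordinate is the reciprocal of the $k$th power of a positive integer
$\leq WP$.

\begin{lemma} \label{spread}
Let $K\subseteq F$ be a space. Suppose that $\zeta({\cal P}')\subseteq K^{k+2}$ for
an internal ${\cal P}'\subseteq{\cal P}$ with
$\dim{\cal P}'\geq\dim{\cal P}-\sigma/10$. Then
$$
\sup_{1\leq x,h\leq L}\ \dim\Big(K+\sum_{l=0}^k(x+lh)^kK\Big)\ =\ 1.
$$
\end{lemma}

\pf Let ${\cal X}$ be the set of pairs $(x,h)$ whose fibre in ${\cal P}'$ has at
least $|{\cal P}'|/(2L^2)$ elements. These fibres have dimension at least
$0.9\sigma$, and $|{\cal X}|\geq L^2p^{-\sigma/10-o(1)}$.

Put $\rho(z)=\dim(K+z^kK)$, and fix $\tau>0$. The function $\rho$ is a countable
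supremum of limits of internal functions, so the sets
$$
\Big\{(x,h)\in{\cal X}\ :\ \sup_{t'\geq0}\rho(x+t'h)\leq\rho(x+th)+\tau\Big\},
\qquad t=0,1,2,\ldots,
$$
are Loeb measurable; here $t'$ runs over the ordinary non-negative integers. They
cover ${\cal X}$. So one of them has positive measure, and contains an internal set
${\cal X}'$ of positive density in ${\cal X}$. For this $t$, the integer $x+th$
takes at most $(t+1)L$ values. Hence there is a $z\neq0$ for which
$$
{\cal H}=\{h:(z-th,h)\in{\cal X}'\}\qquad{\rm satisfies}\qquad
|{\cal H}|\geq Lp^{-\sigma/10-o(1)}.
$$
Put $K^+=K+z^kK$ and $K_0=\{b\in K:z^kb\in K\}$. Lemma \ref{derivative}, with
$J\to\infty$, gives
\begin{equation} \label{numerators}
\dim(K^++z^{k-1}hK_0)\ \leq\ \dim K^++\tau\qquad{\rm for\ all\ }h\in{\cal H}.
\end{equation}

Fix $(x_0,h_0)\in{\cal X}'$ with $x_0+th_0=z$. Let ${\cal Y}$ be its fibre and
$\Pi_0$ its value of $\Pi$. By Lagrange interpolation, $z^k$ is a rational
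combination of the $(x_0+lh_0)^k$ with $0\leq l\leq k$. Therefore
$K^+\subseteq K+\sum_l(x_0+lh_0)^kK$, and $(\Pi_0y)^{-k}\in K_0$ for all
$y\in{\cal Y}$.

By Lemma \ref{expsum}, for each $\xi\neq0$ the mean of $|f(h\xi)|^2$ over
$h\in{\cal H}$ is at most $p^{-3\sigma/4}$. So with $r=\lceil2/\sigma\rceil$ there
are $h_1,\ldots,h_r\in{\cal H}$ such that
$$
\sum_{\xi\neq0}\ \prod_{i=1}^r|f(h_i\xi)|^2\ <\ 1.
$$
By Fourier inversion, every residue has the form $\sum_ih_i(y_i^{-k}-y_i'^{-k})$
with $y_i,y_i'\in{\cal Y}$. Thus $\sum_ih_iK_0=F$. Now (\ref{subadd}) and
(\ref{numerators}) give $\dim K^+\geq1-r\tau$, and $\tau$ was arbitrary. \done

\step{A block of terms.}
Let $m_0=\lceil10/\sigma\rceil$ and $M=(k+2)m_0$. For
$\omega=(\pi_1,\ldots,\pi_{m_0})\in{\cal P}^{m_0}$, put
$Z(\omega)=(\zeta(\pi_1),\ldots,\zeta(\pi_{m_0}))\in F^M$. Fix $n=n_1$ as above. A
{\it block} is the random variable
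$$
B\ =\ w^{-k}\,\beta\cdot Z(\omega),\qquad w=2^jv/4^n,
$$
where $\omega,\beta,j,v$ are independent and uniform on ${\cal P}^{m_0}$,
${\cal Q}_1^M$, $\{1,\ldots,n\}$ and $\{1,\ldots,8^nW\}$. The point of this choice
of $w$ is that, for fixed $i\geq1$ and any integer $1\leq w_0\leq W$, the laws of
$w_0+2^iw$ and $w$ differ by $o(1)$.

\begin{lemma} \label{block}
There is an absolute constant $c>0$ such that, for every flat $A$,
$$
H(B+N_A)-H(N_A)\ \geq\ \frac ck\,(1-\dim A).
$$
\end{lemma}

\pf Put $G=\langle A\rangle$, $\Delta=1-\dim A$, $\theta=c\Delta/k$ and
$\mu=\Delta/(2k+4)$. Suppose that the inequality fails, so that $\Delta>0$. Take
$E$ from Lemma \ref{cover}. Call $w$ {\it good} for $\omega$ if
$w^{-k}\beta\cdot Z(\omega)\in E+A-A$ for at least two thirds of the $\beta$. In
that case, taking differences as in Lemma \ref{forms},
\begin{equation} \label{good}
\gamma\cdot Z(\omega)\ \in\ w^k(E-E)+w^kG\qquad{\rm for\ all\ }\gamma\in\Q^M.
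\end{equation}
Let $\Omega_0$ be the set of $\omega$ for which $w$ is good with probability at
least $0.9$. By Markov's inequality it has density at least $0.7$.

We construct pairs $(\Omega,K)$, with $\Omega\subseteq\Omega_0$ internal and $K$ a
space, such that $Z(\Omega)\subseteq K^M$. Start with $(\Omega_0,F)$, and stop when
\begin{equation} \label{stop}
\dim(K+w_0^kG)\ \leq\ \dim G+\mu\qquad{\rm for\ all\ integers\ }1\leq w_0\leq W.
\end{equation}
Suppose that (\ref{stop}) fails at $w_0$, and put $J=\lceil2(k+1)/\mu\rceil$. With
probability at least $0.8$, $w$ is good for at least half of $\Omega$. So there is
a $w$ for which at least $J$ of the numbers $w_0+2^iw$, $1\leq i\leq2J$, have this
property. By Lemma \ref{derivative}, with $z=w_0$ and $h=w$, one of these numbers,
$w_1$, satisfies
$$
\dim(K+w_1^kG)\ >\ \dim G+\mu/2.
$$
By (\ref{good}), Lemma \ref{forms} applies to the space $w_1^kG$ and the part of
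$\Omega$ for which $w_1$ is good, with $\Gamma\ll\theta$. It gives $\Omega'$ and
$G'$, and we replace $(\Omega,K)$ by $(\Omega',K\cap G')$. The dimension of
$\Omega$ drops by $O(\theta)$. That of $K$ drops by
$$
\dim(K+G')-\dim G'\ \geq\ \mu/2-O(\theta)\ \geq\ \mu/4,
$$
provided that $c$ is small.

The process therefore stops within $4/\mu$ steps. By then $\dim\Omega$ has dropped
by $O(\theta/\mu)=O(c)$, which is at most $1$ for small $c$. So one of the $m_0$
projections of $\Omega$ to ${\cal P}$ has dimension at least
$\dim{\cal P}-1/m_0$, and Lemma \ref{spread} applies to $K$. On the other hand, for
any $x,h\leq L$ we may use (\ref{stop}) with $w_0=\Pi$ and with $w_0=\Pi/(x+lh)$.
By (\ref{subadd}),
$$
\dim\ \Pi^{-k}\Big(K+\sum_{l=0}^k(x+lh)^kK\Big)\ \leq\ \dim G+(k+2)\mu
\ =\ 1-\Delta/2.
$$
This contradicts Lemma \ref{spread}. \done

\step{Adding blocks.}
We now show that few blocks are needed to obtain almost full entropy.

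\begin{lemma} \label{mixing}
Let $0<\delta<1$. There is an integer $R\ll k^2\log(2k/\delta)$ such that, if
$B_1,\ldots,B_R$ are independent blocks, then
$$
H(a_1B_1+\cdots+a_RB_R)\ >\ 1-\delta
$$
for some positive rationals $a_b$ with numerators and denominators $p^{o(1)}$.
\end{lemma}

\pf Let $\eta=c'/k$, where $c'>0$ is a small absolute constant. Put
$R=\lceil\eta^{-2}\log(2/(\eta\delta))\rceil$ and $\tau=\eta^2\delta$, and choose
an integer $C_0\geq2$ with $C_0e^{-\eta C_0}<\delta e^{-\eta}$. For a large $T$,
let $\alpha_{b,j}$ be independent and uniform on ${\cal Q}_{(R-b)T+j}$, where
$1\leq b\leq R$ and $1\leq j\leq T$. Thus the level increases with $j$, and earlier
blocks have higher levels. Put
$$
U_j^{(m)}\ =\ \sum_{b\leq m}\alpha_{b,j}B_b,\qquad 0\leq m\leq R.
$$
Keep $C_0$ of the indices $j$, relabelled in order, so that the list
$(U_j^{(m)})_j$ is $\tau$-regular for every $m$. Define
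$$
D(m,C)\ =\ C-H\big(U_1^{(m)},\ldots,U_C^{(m)}\big).
$$
This lies between $0$ and $C$, and is non-increasing in $m$. It suffices to show
that $D(R,1)<\delta$, for we can then fix the values of the $\alpha_{b,1}$.

Suppose instead that $D(R,1)\geq\delta$. Choose $0\leq m\leq R$ and
$0\leq C\leq C_0$ to maximize
$$
D(m,C)\,e^{\eta^2m-\eta C}.
$$
Comparison with $(R,1)$ shows that $m\geq1$, that $1\leq C<C_0$, and that
$D=D(m,C)\geq\delta$. By maximality,
\begin{equation} \label{maximal}
D\leq D(m-1,C)\leq e^{\eta^2}D,\qquad D(m-1,C\pm1)\leq e^{\eta^2\pm\eta}D.
\end{equation}
Put $U=U_1^{(m-1)}$, $V=U_2^{(m-1)}$ and
$S=(U_3^{(m-1)},\ldots,U_{C+1}^{(m-1)})$. Translating the $\alpha_{b,2}$ shows that
$H(V+aU|S)=H(V|S)$ for $a\in\Q$. By (\ref{theta}) and (\ref{maximal}), Lemma
\ref{bsg} applies with $\theta\ll\eta^2D$. Also,
\begin{equation} \label{deficit}
1-H(U|S,V)\ \geq\ D(m-1,C)-D(m-1,C-1)-2\tau\ \geq\ \eta D/2.
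\end{equation}

Next we measure the effect of the block $B_m$. Condition on all the $\alpha_{m,j}$,
and write $\alpha=\alpha_{m,1}$. For $3\leq j\leq C+1$, subtract
$(\alpha_{m,j}/\alpha)U_1^{(m)}$ from $U_j^{(m)}$. This removes $B_m$ from
$U_j^{(m)}$. For $b<m$ it translates $\alpha_{b,j}$ by
$-\alpha_{m,j}\alpha_{b,1}/\alpha$, which involves only lower levels. Hence
$$
H\big(U_1^{(m)},U_3^{(m)},\ldots,U_{C+1}^{(m)}\big)\ =\ H(U+\alpha B_m,S\,|\,\alpha).
$$
By regularity and (\ref{maximal}), it follows that
$H(U+\alpha B_m|S,\alpha)-H(U|S)\ll\eta^2D$. Since $H(U|S,V)\geq H(U|S)-\theta$, we
get
\begin{equation} \label{gain}
H(U+\alpha B_m|S,V,\alpha)-H(U|S,V)\ \ll\ \eta^2D.
\end{equation}

Compare the means in (\ref{deficit}), (\ref{gain}) and Lemma \ref{bsg}. We find a
fibre $X=U_{s,v}$ and a value $a$ of $\alpha$ such that $\Delta=1-H(X)$ is positive
and
$$
\kappa(X)+H(X+aB_m)-H(X)\ \ll\ \eta\Delta.
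$$
By Lemma \ref{flat} there is a flat $A$ with $d(X;N_A)\ll\eta\Delta$. Then
$1-\dim A\geq\Delta/2$, while (\ref{transfer}) gives
$H(aB_m+N_A)-H(N_A)\ll\eta\Delta$. If $c'$ is small enough, this contradicts Lemma
\ref{block} for the flat set $a^{-1}A$. \done

\step{Conclusion.}
In Lemma \ref{mixing}, fix the values of $\beta$ and $j$ in every block. There are
only $p^{o(1)}$ choices, so we may do this without loss of entropy. After clearing
the denominators of the coefficients, we obtain positive integers
$c_1,\ldots,c_{RM}$ of size $p^{o(1)}$ such that the set
$$
{\cal A}\ =\ \Big\{\sum_{i=1}^{RM}\frac{c_i}{x_i^k}\pmod p\ :\
1\leq x_i\leq P^{14k^2}\Big\}
$$
has dimension greater than $1-\delta$. Here we used $8^nW^2P\leq P^{14k^2}$.

To remove the coefficients, write each $n_0c_i$ as a sum $\sum_lq_{il}^k$ of at
most $g$ positive $k$th powers. Let $Q=p^{o(1)}$ be the product of all the
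$q_{il}$. Then
\begin{equation} \label{clear}
\frac{n_0}{Q^k}\cdot\frac{c_i}{x^k}\ =\ \sum_l\frac1{(Qx/q_{il})^k}.
\end{equation}
So the elements of $n_0Q^{-k}{\cal A}$ are sums of reciprocal $k$th powers of
integers $\leq p^\epsilon$. They all use the same number of terms, which is at most
$$
gRM\ \ll\ k^6\log(2k)\,\epsilon^{-1}\log(2k/\delta)
\ \ll\ k^7\epsilon^{-1}\log(2/\delta).
$$
Appending terms equal to $1$ only translates this set, so we can reach exactly $N$
terms. This gives the conclusion of Theorem \ref{many}.

For Theorem \ref{main}, take $\delta=\sigma/2$. Let $f$ be as in Lemma
\ref{expsum}, with ${\cal Y}$ the set of all primes $\leq P$, and put
$f_1(\xi)=|{\cal A}|^{-1}\sum_{a\in{\cal A}}e_p(\xi a)$. By that lemma and
Parseval's identity, there is an $h\leq L$ with
$$
\sum_{\xi\neq0}|f_1(\xi)|^2|f(h\xi)|^2\ \ll\ \frac p{|{\cal A}|}\cdot
\frac{\log p}{|{\cal Y}|}\ \leq\ p^{-\sigma/2+o(1)}.
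$$
By Fourier inversion, every residue class has the form
$$
a+a'+\frac h{y^k}+\frac h{y'^k},\qquad a,a'\in{\cal A},\quad y,y'\in{\cal Y}.
$$
Apply (\ref{clear}) again, with $h$ as one more coefficient. Now
$Q\leq p^{o(1)}L^{g/k}\leq P^{3g+1}$, so every integer $Qx/q_{il}$ that occurs is
at most $P^{14k^2+3g+1}\leq p^\epsilon$. Multiplication by $n_0Q^{-k}$ permutes the
residue classes, and the number of terms is at most
$$
g(2RM+2)\ \ll\ k^7\epsilon^{-1}\log(2/\epsilon).
$$
We append terms equal to $1$ as before. Thus, if $C_*$ is large enough, both
conclusions hold for a set of primes belonging to our ultrafilter. This contradicts
its choice, and proves Theorems \ref{main} and \ref{many}. \hfill $\blacksquare$

\end{document}
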